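# Uniqueness of the optimal resetting rate for diffusive search with partially absorbing targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Brownian particle that resets at a rate $r$ and is absorbed at a finite rate while inside a target. Plots for intervals and spheres have suggested that the mean first passage time (MFPT) has a single minimum in $r$. We prove this for targets of arbitrary shape and arbitrary space-dependent reactivity in $\mathbb R^d$, $d\ge2$, provided that the reset point is at least a fixed number of target radii from the centre. In three dimensions four radii suffice, and the statement is false below $\sqrt3$ radii. No distance condition is needed for a weakly absorbing convex target, or for a sphere with any absorption rate $\kappa$ in any dimension. For the sphere, the logarithm of the MFPT is jointly convex in $\log r$ and $\log\kappa$, the optimal rate increases strictly with $\kappa$, and its total relative variation is of order $1/d$. Finally, we show that a second target or a reversible binding step can produce two locally optimal rates.

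## 1. Introduction

A molecule searching for a reactive region of a cell may enter and leave that region many times before it reacts. In an unbounded domain the mean duration of such a search is infinite. It becomes finite if the searcher is returned to its starting point at a rate $r$ [1–3]. Since the MFPT $T_r$ diverges for both small and large $r$, an optimal rate $r_{\rm opt}$ exists. It is less clear whether $T_r$ has only one minimum. The answer determines whether the best rate can be reached by small adjustments, and whether it responds continuously to changes in the target.

Schumm and Bressloff [4] calculated $T_r$ for an interval, a disc and a three-dimensional sphere whose interiors absorb at a rate $\kappa$. They observed from plots that $T_r$ is unimodal, and that $r_{\rm opt}$ becomes less sensitive to $\kappa$ as the dimension grows. Later work treated small targets by matched asymptotics [5] and more general absorption mechanisms [6], with the optimum again examined in examples. The closest proof that we know concerns a reactive point on a line. This model was solved by Whitehouse, Evans and Majumdar [7], and Mazzolo [8] proved that its optimal rate is unique. Uniqueness is not automatic: Julián-Salgado, Dagdug and Boyer [9, 10] found two minima, and jumps of $r_{\rm opt}$, when the reset position is random.

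In this paper we establish uniqueness without requiring a solvable geometry. After setting up the problem (section 2), we treat spherical targets for all dimensions and parameter values (section 3). This proves and strengthens the observations of [4], and corrects the dependence on $\kappa$ reported there for $d=2$. Our main result is derived in section 4: *any* target contained in a ball of radius $R$ has a unimodal MFPT if the distance $\rho_0$ from the centre to the reset point satisfies

$$\rho_0\ge C_dR,\qquad C_2=10,\quad C_3=4,\quad C_d=6\ \ (d\ge4).\tag{1.1}$$

The target may have any number of components and any reactivity profile. We then remove the distance condition for weakly absorbing convex targets. Finally, we show that unimodality can fail for pairs of targets (section 5) and for the kinetic scheme of [4] (section 6).

## 2. Diffusive search for a general partially absorbing target in $\mathbb R^d$

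Choose units in which the diffusivity is $D=1$. A particle at $\mathbf x$ is absorbed at a rate $k(\mathbf x)\ge0$. We assume that $k$ is bounded, is not almost everywhere zero, and vanishes for $|\mathbf x|>R$. The model of [4] is $k=\kappa\mathbf 1_{\mathcal U}$. The particle starts at, and resets to, a point $\mathbf x_0$ with $\rho_0=|\mathbf x_0|>R$.

Let $\tau$ be the absorption time without resetting, and let $u(\mathbf x)=\mathbb E_{\mathbf x}[e^{-r\tau}]$ be the Laplace transformed absorption flux. It is the bounded solution of

$$Lu=k,\qquad L=r-\nabla^2+k,\tag{2.1}$$

with $u$ and $\nabla u$ continuous. The inverse of $L$ has a positive kernel $G^k(\mathbf x,\mathbf x')$. Hence $Lf\ge0$ implies $f\ge0$ for bounded $f$ (the comparison principle). The renewal equation gives [3, 4]

$$T_r=\frac{1-u(\mathbf x_0)}{r\,u(\mathbf x_0)}.\tag{2.2}$$

Set $\alpha=\sqrt r$ and $\nu=d/2-1$. The free Green's function of $r-\nabla^2$ is

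$$G(\rho)=(2\pi)^{-d/2}(\alpha/\rho)^\nu K_\nu(\alpha\rho).$$

With $z=\alpha\rho$, its derivatives are $-r\partial_rG=yG$ and $r^2\partial_r^2G=y_2G$, where

$$y(z)=\frac{zK_{\nu-1}(z)}{2K_\nu(z)},\qquad y_2=y^2+y-\frac{zy'}{2}.\tag{2.3}$$

Standard identities, expansions and tabulated values of Bessel functions are taken from [11].

The particle cannot be absorbed before it reaches the ball of radius $R$, so

$$u(\mathbf x)\le u_\infty(\mathbf x):=\min\{1,\,G(|\mathbf x|)/G(R)\}.\tag{2.4}$$

Enclosing this ball in a half-space gives $T_r\ge(e^{\alpha(\rho_0-R)}-1)/r$. Thus $T_r\to\infty$ as $r\to0$ and as $r\to\infty$.

We call $T_r$ *unimodal* if it has exactly one stationary point, which is then its global minimum. Two minima must be separated by a maximum, so it suffices to show that $\partial_r^2T_r>0$ at every stationary point. Conversely, there are at least two local minima if

$$T_{r_2}>\max\{T_{r_1},T_{r_3}\}\quad\text{for some }r_1<r_2<r_3.\tag{2.5}$$

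Introduce the non-negative functions $v=-r\partial_ru$ and $w=r^2\partial_r^2u$, and put $q=v(\mathbf x_0)/u(\mathbf x_0)$. Differentiating (2.2) shows that at a stationary point

$$q=1-u,\qquad r^3u\,\partial_r^2T_r=2q^2-\frac wu,\tag{2.6}$$

with all functions evaluated at $\mathbf x_0$.

We will also need the weak absorption limit $k=\kappa k_0$, $\kappa\to0$. Equation (2.1) is equivalent to

$$u=G*\mu,\qquad \mu=k(1-u).\tag{2.7}$$

Moreover, $u$ is analytic for $\operatorname{Re}r>0$, where $|u|\le\sup k/\operatorname{Re}r$. It follows that

$$\frac1{\kappa T_r}\to P(r):=r\,(G*k_0)(\mathbf x_0)\tag{2.8}$$

locally uniformly in that half-plane, and hence together with all $r$-derivatives. For real $r>\sup k$ we also have

$$\frac1{\kappa T_r}\le\frac{P(r)}{1-\sup k/r}.\tag{2.9}$$

## 3. Spherical target in any dimension

Let $k=\kappa$ throughout the ball, and choose units with $R=D=1$. The case $d=1$ is the interval. Define

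$$A_d(z)=\frac{zK_{\nu+1}(z)}{K_\nu(z)},\qquad B_d(z)=\frac{zI_\nu(z)}{I_{\nu+1}(z)},$$

and set $\beta=\sqrt{r+\kappa}$, $a=A_d(\alpha)$ and $b=B_d(\beta)$.

Outside the target, $u$ is proportional to $\rho^{-\nu}K_\nu(\alpha\rho)$. Inside, $\kappa/\beta^2-u$ is proportional to $\rho^{-\nu}I_\nu(\beta\rho)$. Matching derivatives at $\rho=1$ gives $au(1)=[\kappa-\beta^2u(1)]/b$. Therefore

$$\frac1{u(1)}=1+\frac{r+ab}{\kappa},\qquad \frac{u(1)}{u(\rho_0)}=e^\Phi,\qquad \Phi=\int_1^{\rho_0}A_d(\alpha\rho)\frac{d\rho}{\rho},\tag{3.1}$$

and

$$T_r=\frac{e^\Phi-1}{r}+\frac{e^\Phi}{\kappa}\left(1+\frac{ab}{r}\right).\tag{3.2}$$

For $d\le3$ this is the MFPT of [4], rearranged as a sum of positive terms.

### 3.1. Two ratios of Bessel functions

A positive function is *geometrically convex* if its logarithm is convex in the logarithms of its arguments. We first show that $A_d$ and $B_d$ have this property. The argument is a nullcline analysis of their Riccati equations, a method developed for Bessel ratios by Segura and collaborators [12]. A dot denotes $d/ds$, where $s=\log z$.

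Since $A_1=z$, take $d\ge2$, so that $A=A_d>z$. Bessel's equation gives

$$\dot A=A^2-2\nu A-z^2.\tag{3.3}$$

Put $E=\dot A/A$ and $W=z^2/A<A$. Then $E=A-2\nu-W$ and

$$\dot E=(A+W)E-2W.$$

At a zero of $\dot E$ we have $E=2W/(A+W)\in(0,1)$ and $\ddot E=2EA(E-1)<0$.

Suppose that $\dot E(s_0)\le0$. Then $E(s_0)<1$, and $\dot E<0$ for all $s>s_0$. This gives $A=O(z^{E(s_0)})$ as $z\to\infty$, contradicting $A>z$. Hence $\dot E>0$ everywhere. It follows that $E>2W/(A+W)>0$. Also $E<1$, because $E$ increases and $A/z\to1$. Including $d=1$, we conclude that

$$A_d\text{ is geometrically convex and }\ 0<zA_d'/A_d\le1.\tag{3.4}$$

For $B=B_d$ and $d\ge1$, we use the classical inequality $I_\nu>I_{\nu+1}$, which says that $B>z$. Now put $E=\dot B/B$ and $W=z^2/B<B$. Then

$$E=d+W-B,\qquad \dot E=2W-(B+W)E.$$

At a zero of $\dot E$ we have $E\in(0,1)$ and $\ddot E=2EB(1-E)>0$.

If $\dot E(s_0)\le0$, then $E(s_0)>0$ and $\dot E<0$ for all $s<s_0$. Thus $E\ge E(s_0)>0$ there, forcing $B\to0$ as $z\to0$. This contradicts $B(0)=d$, so $B_d$ is geometrically convex.

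Finally, the Mittag-Leffler expansion

$$B_d(\sqrt p)=d+2\sum_{n\ge1}\frac{p}{p+j_{\nu+1,n}^2},\tag{3.5}$$

where $j_{\nu+1,n}$ are the positive zeros of $J_{\nu+1}$, shows that $b$ is increasing and concave in $p=r+\kappa$. It also gives $pb'<b$, where $b'=db/dp$.

### 3.2. Convexity of the MFPT

Geometric convexity is preserved by products and, through Hölder's inequality, by sums and integrals. It is also preserved by composition with an increasing geometrically convex outer function. These are the standard rules of geometric programming [13].

They apply successively to $\beta$, $a$, $b$, $\Phi$, $e^\Phi$ and $e^\Phi-1=\sum_{n\ge1}\Phi^n/n!$. Hence (3.2) is geometrically convex in $(r,\kappa)$.

To see that the convexity in $\log r$ is strict, consider a positive sum $\sum_if_i$. The second derivative of its logarithm equals the $f_i$-weighted mean of $(\log f_i)''$ plus the weighted variance of $(\log f_i)'$. Since $\Phi$ has positive derivative, the terms $\Phi/r$ and $\Phi^2/(2r)$ make this variance positive.

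**Result 1.** *For every $d\ge1$ and $\rho_0>R$, the function $\log T_r$ is jointly convex in $(\log r,\log\kappa)$. For every $0<\kappa\le\infty$ its second derivative in $\log r$ is positive, so $T_r$ is unimodal.*

The limit $\lim_{\kappa\to0}\kappa T_r=1/P$ is also strictly geometrically convex. Indeed, it contains the factor $e^\Phi$, and $\Phi''\ge\Phi'^2/\Phi>0$ in the variable $\log r$. Thus $r_{\rm opt}$ converges to unique limiting optima $r^0_{\rm opt}$ and $r^\infty_{\rm opt}$ as $\kappa\to0$ and $\kappa\to\infty$.

### 3.3. Dependence of the optimal rate on $\kappa$ and $d$

Write $rT_r=X+Z$, with $X=e^\Phi-1$ and $Z=e^\Phi(r+ab)/\kappa$. Then

$$-\partial_\kappa\log T_r=\frac{Z}{X+Z}\left[\frac1\kappa-\frac{b'}{r/a+b}\right].\tag{3.6}$$

By (3.4) and (3.5), $r/a+b$ increases with $r$, whereas $b'$ decreases. Also $\kappa b'<b$. The bracket is therefore positive and has positive $r$-derivative.

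For the first factor, we have

$$\frac XZ=\frac{\kappa}{r/a+b}\cdot\frac{1-e^{-\Phi}}a.$$

Integrating the radial derivative of $u$ gives

$$\frac{1-e^{-\Phi}}a=\int_1^{\rho_0}\frac{\rho^{-\nu}K_{\nu+1}(\alpha\rho)}{K_{\nu+1}(\alpha)}\,d\rho=\int_1^{\rho_0}\rho\exp\left(-\int_1^\rho A_{d+2}(\alpha t)\frac{dt}{t}\right)d\rho,$$

which decreases with $r$ by (3.4). Hence $Z/(X+Z)$ increases, and $\partial_r\partial_\kappa\log T_r<0$. Implicit differentiation at the optimum now yields $dr_{\rm opt}/d\kappa>0$.

It remains to compare the two endpoints when $d$ is large. The mean value property of $G$ gives $P\propto rG(\rho_0)\alpha^{-\nu-1}I_{\nu+1}(\alpha)$. Displaying the index of $y$, the stationarity conditions are

$$y_\nu(\alpha\rho_0)-\eta_\nu(\alpha)=1\quad(\kappa\to0),\qquad y_\nu(\alpha\rho_0)-y_\nu(\alpha)=1-u_\infty(\mathbf x_0)\quad(\kappa=\infty).\tag{3.7}$$

Here $\eta_\nu(z)=zI_{\nu+2}(z)/[2I_{\nu+1}(z)]$, and $u_\infty(\mathbf x_0)\le\rho_0^{-2\nu}$ is exponentially small. The Bessel recurrences read

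$$y_\nu=\frac{z^2}{4(\nu-1+y_{\nu-1})},\qquad \eta_\nu=\frac{z^2}{4(\nu+2+\eta_{\nu+1})}.$$

All these ratios are positive. Iterating therefore gives, uniformly for bounded $\xi=z^2/(4\nu)$,

$$y_\nu=\xi+\frac{\xi(1-\xi)}\nu+O(\nu^{-2}),\qquad \eta_\nu=\xi-\frac{\xi(2+\xi)}\nu+O(\nu^{-2}).$$

With $r=4\nu\xi$, both equations (3.7) become $(\rho_0^2-1)\xi=1+O(1/\nu)$. Their unique roots are thus $\xi_*+O(1/\nu)$, where $\xi_*=1/(\rho_0^2-1)$. Subtracting the equations gives

$$(\rho_0^2-1)(\xi^\infty-\xi^0)=3\xi_*/\nu+O(\nu^{-2}).$$

Restoring units, we obtain the following.

**Result 2.** *For every $d\ge1$ and $\rho_0>R$, the optimal rate increases strictly with $\kappa$. As $d\to\infty$ at fixed $\rho_0$ and $R$,*

$$r^0_{\rm opt}=\frac{2dD}{\rho_0^2-R^2}\left[1+O(d^{-1})\right],\qquad \frac{r^\infty_{\rm opt}}{r^0_{\rm opt}}=1+\frac{6R^2}{d(\rho_0^2-R^2)}+O(d^{-2}).$$

This excludes the ordering $r^0_{\rm opt}>r^\infty_{\rm opt}$ reported for $d=2$ in [4]. A likely cause of the discrepancy is the approximation $r^0_{\rm opt}\approx4D/\rho_0^2$ given there, which replaces $K_1/K_0$ by one. For $R\to0$ the exact condition is $zK_1(z)=2K_0(z)$ with $z=\alpha\rho_0$. Its root lies between $1.5$ and $1.6$, rather than at $2$.

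## 4. Target of arbitrary shape

We now return to a general rate $k(\mathbf x)$, with $d\ge2$, and put $\epsilon=R/\rho_0<1$. By (2.6), we must show that $w/u<2q^2$ at every stationary point. We first bound $w/u$ in terms of $q$ and $\epsilon$. We then show that stationarity forces $q$ to be close to one. Neither estimate depends on $k$.

### 4.1. Derivatives of the flux

The resolvent identity gives $rG*G=yG$. Define

$$Y=(yG)*\mu=rG*u,\qquad Y_2=(y_2G)*\mu,\qquad \psi=G*(kv),\qquad \chi=G*(kw).$$

All four functions are non-negative. Since $r\partial_r\mu=kv$ and $r^2\partial_r^2\mu=-kw$, differentiating (2.7) yields

$$v=Y-\psi,\qquad w=Y_2-2(yG)*(kv)-\chi.\tag{4.1}$$

It follows that

$$L\psi=kY,\qquad L\chi=k\,(Y_2-2rG*\psi).\tag{4.2}$$

The function $y$ equals $A_2/2$ for $d=2$ and $z^2/(2A_{d-2})$ for $d\ge3$. Equation (3.4) therefore gives

$$0<zy'/y\le1\quad(d=2),\qquad 1\le zy'/y<2\quad(d\ge3).\tag{4.3}$$

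In particular $y$ is increasing. For $d=3$ it is simply $z/2$.

We next bound $Y$. By (2.4), $Y\le rG*u_\infty$. This convolution of two radially non-increasing functions is largest at the origin. Moreover, $u_\infty=G*\mu_\infty$, where $\mu_\infty$ consists of the density $r$ inside the ball and a positive layer on its surface. Hence

$$Y\le[(yG)*\mu_\infty](\mathbf 0)\le y(\alpha R)\,u_\infty(\mathbf 0)=y(\alpha R)=:M.$$

Also $Y\le1$, since $u\le1$ and $rG$ has unit mass. Comparing $L\psi=kY$ with $Lu=k$ gives

$$0\le\psi\le\min\{1,M\}\,u.\tag{4.4}$$

Now evaluate (4.1) at $\mathbf x_0$, and put $m=\psi/u$ there. Let $\langle\cdot\rangle$ denote the average over $\mathbf x$ with probability density $G(|\mathbf x_0-\mathbf x|)\mu(\mathbf x)/u(\mathbf x_0)$. On the target, $y(\alpha|\mathbf x_0-\mathbf x|)$ lies in $[c-h,c+h]$, where

$$c\pm h=y(\alpha(\rho_0\pm R)).$$

Consequently,

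$$\langle y\rangle=q+m,\qquad \langle y^2\rangle\le2c\langle y\rangle-c^2+h^2,\qquad \frac wu\le\langle y_2\rangle-2(c-h)m-\frac\chi u.\tag{4.5}$$

Whenever $y_2\le y^2+y/2+\delta$, these relations combine to give

$$\frac wu\le\frac q2+\delta+2cq-c^2+h^2+\left(2h+\frac12\right)m-\frac\chi u.\tag{4.6}$$

*The case $d\ge3$.* Equations (2.3) and (4.3) allow $\delta=0$. Suppose that $\epsilon\le1/2$. Since $y/z$ is non-decreasing, $c\pm h\ge M(1\pm\epsilon)/\epsilon$, and so $m\le M\le\epsilon c$.

For $d=3$ we have $h=\epsilon c$. For $d\ge4$, (4.3) gives $(c+h)/(c-h)\le(1+\epsilon)^2/(1-\epsilon)^2$, so $h\le2\epsilon c$. Dropping $\chi\ge0$ in (4.6), we obtain

$$\frac wu\le\frac q2+\left(2q+\frac\epsilon2\right)c-(1-\lambda\epsilon^2)c^2,\tag{4.7}$$

where $\lambda=3$ for $d=3$ and $\lambda=8$ for $d\ge4$.

*The case $d=2$.* We need two further inequalities for $A=A_2=2y$. Put $F_1=A-z-\frac12$ and $F_2=\dot A-A+\frac12$. Equation (3.3) gives

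$$\dot F_1=\left(A+z+\tfrac12\right)F_1+\tfrac14,\qquad \dot F_2=(2A+1)F_2-\tfrac12.$$

Both functions tend to zero as $z\to\infty$, by (3.3) and the expansion $A=z+\frac12-\frac1{8z}+O(z^{-2})$. If $F_1$ were ever non-negative, it would instead tend to $+\infty$. If $F_2$ were ever non-positive, it would tend to $-\infty$. Hence $F_1<0<F_2$.

The inequality $F_2>0$ says that $zy'>y-\frac14$, so we may take $\delta=\frac18$. From $z<A<z+\frac12$ we get $c>\alpha\rho_0/2$ and $M\le\frac14+\epsilon c$. Equation (4.3) gives $h\le\epsilon c$.

In this dimension we retain $\chi$. By (2.3) and (3.3), $y_2=y+z^2/4$, so $Y_2\ge Y$. By (4.4), $rG*\psi\le MY$. Equation (4.2) then gives $L\chi\ge(1-2M)L\psi$, and hence $\chi\ge(1-2M)\psi$. The last two terms of (4.6) are therefore at most

$$\left(2h+2M-\tfrac12\right)m\le4\epsilon c\left(\tfrac14+\epsilon c\right).$$

Thus

$$\frac wu\le\frac q2+\frac18+(2q+\epsilon)c-(1-5\epsilon^2)c^2.\tag{4.8}$$

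### 4.2. Absorption probability at a stationary point

We have $Lv=ru$ and $L(1-u)=r$. The stationarity condition $u=v/(1-u)$ can thus be written as

$$u(\mathbf x_0)=\frac{\int G^k(\mathbf x_0,\mathbf x)u(\mathbf x)\,d\mathbf x}{\int G^k(\mathbf x_0,\mathbf x)\,d\mathbf x}.\tag{4.9}$$

The right-hand side averages $u$ over the position of a particle that survives until its first reset. We show that such a particle tends to lie farther from the origin than a free one.

Let $F(\rho)$ and $F_0(\rho)$ be the averages of $G^k(\mathbf x_0,\mathbf x)$ and $G(|\mathbf x_0-\mathbf x|)$ over the sphere $|\mathbf x|=\rho$. Both are continuous. For $\rho>\rho_0$, both are decaying radial solutions of $(\nabla^2-r)f=0$, so their ratio is constant.

For $\rho<\rho_0$, we have $(\nabla^2-r)F_0=0$, whereas $(\nabla^2-r)F$ is the spherical average of $kG^k\ge0$. Therefore $\rho^{d-1}(F'F_0-FF_0')$ starts from zero and is non-decreasing. It follows that $F/F_0$ is non-decreasing on $(0,\infty)$.

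In (4.9), bound $u(\mathbf x)$ by the radially decreasing function $G(|\mathbf x|)/G(R)$. A decreasing and an increasing function of $\rho$ have non-positive covariance. Replacing the weight $F$ by $F_0$ can therefore only increase the average, which becomes $r(G*G)(\mathbf x_0)/G(R)$. Combining this with (2.4), every stationary point satisfies

$$1-q=u(\mathbf x_0)\le\min\{1,y(\alpha\rho_0)\}\frac{G(\rho_0)}{G(R)}.\tag{4.10}$$

### 4.3. Unimodality

Assume (1.1). By enlarging the enclosing ball, we may take $\epsilon=1/C_d$. Put $z=\alpha\rho_0$ and apply (4.10).

- For $d\ge4$, we have $u\le\epsilon^{d-2}<1/24$.
- For $d=3$, we have $u\le(z/8)e^{-3z/4}\le1/(6e)<1/16$.
- For $d=2$, we have $u\le\min\{zK_1(z)/2,\,K_0(z)\}/K_0(z/10)$.

In the last case, $zK_1(z)$ decreases from one, and $K_0(z)/K_0(z/10)$ decreases by (3.4). We use

$$K_0(0.08)>2.64,\quad K_0(0.1)>2.4,\quad 0.8K_1(0.8)<0.7,\quad K_0(1)<0.43.$$

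On the ranges $z\le0.8$, $0.8\le z\le1$ and $z\ge1$, these give $u<1/5.28$, $u<0.7/4.8$ and $u<0.43/2.4$, respectively. Hence $u<0.19$.

Thus $q>q_*$ at every stationary point, with $q_*$ listed below. Maximizing (4.7) and (4.8) over $c$ gives $w/u\le H(q)$, with $H$ also listed.

| $d$ | $H(q)$ | $q_*$ | $H(q_*)$ | $2q_*^2$ |
|---|---|---|---|---|
| $2$ | $\frac q2+\frac18+\frac{20}{19}\left(q+\frac1{20}\right)^2$ | $0.81$ | $<1.309$ | $>1.312$ |
| $3$ | $\frac q2+\frac{16}{13}\left(q+\frac1{16}\right)^2$ | $15/16$ | $<1.700$ | $>1.757$ |
| $\ge4$ | $\frac q2+\frac97\left(q+\frac1{24}\right)^2$ | $23/24$ | $<1.765$ | $>1.836$ |

In each case $H(q)/q^2$ decreases with $q$. Hence $w/u<2q^2$, and (2.6) shows that every stationary point is a non-degenerate minimum.

**Result 3.** *Let $d\ge2$, and let $k\ge0$ be any bounded, non-zero absorption rate supported in a ball of radius $R$. If (1.1) holds, then $T_r$ is unimodal.*

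The optimum is also unique for a totally absorbing open target $\mathcal U$ inside the ball. Its MFPT is the pointwise limit of those for $k=\kappa\mathbf 1_{\mathcal U}$ as $\kappa\to\infty$, so it cannot satisfy (2.5). Being analytic and divergent at both ends, it first strictly decreases and then strictly increases.

### 4.4. Weakly absorbing convex target

Let $k=\kappa\mathbf 1_{\mathcal U}$, where $\mathcal U$ is compact and convex with non-empty interior. Let $\mathbf x_0\notin\mathcal U$ be arbitrary. Some ball contains $\mathcal U$ but not $\mathbf x_0$, and we take its centre as the origin.

At a stationary point, (4.4), (4.5) and (4.10) give

$$1=q+u\le2y(\alpha(\rho_0+R)),\qquad y(\alpha(\rho_0-R))\le q+m\le2.$$

For $d\ge2$, the function $y$ increases from zero to infinity. All stationary points therefore lie in a compact interval of $(0,\infty)$ that is independent of $\kappa$.

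The limit (2.8) is

$$P(r)=r\int_0^\infty e^{-rt}\pi(t)\,dt,\qquad \pi(t)=\gamma\left(\frac{\mathcal U-\mathbf x_0}{\sqrt{2t}}\right),$$

where $\gamma$ is the standard Gaussian measure. Prékopa's theorem [14] states that marginals of log-concave functions are log-concave. The set $\{(s,\mathbf x):s>0,\ \mathbf x\in s(\mathcal U-\mathbf x_0)\}$ is convex, so $s\mapsto\gamma(s(\mathcal U-\mathbf x_0))$ is log-concave. Thus the superlevel sets of $\pi$ are intervals. In addition, $\pi(t)\to0$ as $t\to0$ and as $t\to\infty$.

We now use the classical sign-change argument for Laplace transforms [15]. Suppose that $P'(r_*)=0$, and put $P_*=P(r_*)>0$. The function

$$f(r)=\frac{P(r)-P_*}{r}=\int_0^\infty e^{-rt}[\pi(t)-P_*]\,dt$$

satisfies $f(r_*)=f'(r_*)=0$. The set $\{\pi>P_*\}$ is then a non-empty interval $(t_1,t_2)$ with $0<t_1<t_2<\infty$. Hence

$$\frac{P''(r_*)}{r_*}=f''(r_*)=\int_0^\infty(t-t_1)(t-t_2)e^{-r_*t}[\pi(t)-P_*]\,dt<0.$$

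Every stationary point of $1/P$ is therefore a non-degenerate minimum.

As $\kappa\to0$, any sequence of stationary points of $T_r$ has a subsequence converging to a stationary point of $1/P$. Since second derivatives also converge, $\partial_r^2T_r>0$ at all stationary points once $\kappa$ is small enough.

**Result 4.** *For every compact convex target in $\mathbb R^d$, $d\ge2$, with non-empty interior, and every reset point outside it, there is $\kappa_0>0$ such that $T_r$ is unimodal for $0<\kappa<\kappa_0$.*

## 5. Pairs of absorbing targets

### 5.1. Two small spheres in $\mathbb R^3$

Some distance condition is necessary in Result 3. The mechanism is a competition between a near and a far target, analogous to that between two reset points in [9].

Suppose that $R<\rho_0<\sqrt3R$, so that $(\rho_0+R)/(\rho_0-R)>2+\sqrt3$. The interior of the ball then contains points at distances $\ell_1$ and $\ell_2=\Lambda\ell_1$ from $\mathbf x_0$, with $\Lambda>2+\sqrt3$. Place spheres of volumes $tV_1$ and $tV_2$ at these points, with a common absorption rate $\kappa$. As $t\to0$,

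$$\frac Pt\to P_0=\frac{\alpha^2}{4\pi}\sum_{i=1}^2\frac{V_i}{\ell_i}e^{-z_i},\qquad z_i=\alpha\ell_i.$$

Choose $\alpha$ so that $z_1=1+1/\Lambda<2$, and hence $z_2=1+\Lambda>2$. Choose $V_1/V_2$ so that $\langle z\rangle=2$ under weights proportional to $V_ie^{-z_i}/\ell_i$. Then $\langle z^2\rangle=2(z_1+z_2)-z_1z_2=(1+\Lambda)^2/\Lambda$, and

$$\frac{\alpha\,\partial_\alpha P_0}{P_0}=2-\langle z\rangle=0,\qquad \frac{\alpha^2\partial_\alpha^2P_0}{P_0}=2-4\langle z\rangle+\langle z^2\rangle=\frac{(1+\Lambda)^2}{\Lambda}-6>0.$$

Thus $1/P_0$ has a strict local maximum. Taking first $t$ and then $\kappa$ small, (2.8) yields (2.5).

**Result 5.** *In $\mathbb R^3$, whenever $R<\rho_0<\sqrt3R$, the ball contains a target whose MFPT has at least two local minima. The best possible constant $C_3$ therefore lies in $[\sqrt3,4]$.*

### 5.2. Concentric targets

Next consider the disc and annulus of [4], or their analogue in any $d\ge2$. Take the absorption rate to be $\kappa(1+\theta)$ for $|\mathbf x|<R_1$ and $\kappa$ for $R_1<|\mathbf x|<R_2$. Then $P=P_2+\theta P_1$, where $P_i$ is the mass that the probability density $rG(|\mathbf x-\mathbf x_0|)$ assigns to the ball of radius $R_i$.

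First set $\rho_0=R_2$. As $r\to\infty$, $P_1$ is exponentially small in $\alpha$, while $P_2\to\frac12$. The positive deficit $\frac12-P_2$ is the mass between the outer sphere and its tangent plane at $\mathbf x_0$. The part of that region at distances between $1/\alpha$ and $2/\alpha$ from $\mathbf x_0$ has volume of order $\alpha^{-d-1}$. There $rG$ is of order $\alpha^d$, so the deficit is at least a constant times $1/\alpha$.

Fix $r_1>0$ and choose $\Theta$ with $\Theta P_1(r_1)>2$. The preceding estimates allow us to choose $r_3>r_2>r_1$ such that

$$P_2(r_2)+\Theta P_1(r_2)<P_2(r_3),\qquad P_2(r)+\Theta P_1(r)<1\quad(r\ge r_2).$$

Now move $\mathbf x_0$ slightly outwards. The strict inequalities at $r_1,r_2,r_3$ persist by continuity. The bound for $r\ge r_2$ persists because each $P_i$ decreases with $\rho_0$.

The MFPT decreases with $\theta$. For small enough $\kappa$, (2.8) therefore gives $T_{r_3}<T_{r_2}$ for every $\theta\in[0,\Theta]$, so $r_2$ is never optimal. At $\theta=0$, Result 1 places the optimum above $r_2$. At $\theta=\Theta$, equations (2.8) and (2.9) give $T_{r_1}<T_r$ for all $r\ge r_2$, so every global optimum lies below $r_2$.

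Consequently, **the MFPT has at least two local minima at $\theta=\Theta$, and $r_{\rm opt}$ must jump as the absorption rate of the inner target is increased.**

## 6. Extended kinetic scheme

Finally, consider the one-step scheme of [4] for a sphere with $R=D=1$. Inside the target the particle binds at a rate $\gamma_0$. A bound particle is absorbed at a rate $\gamma_1$, or released at a uniformly distributed point of the target at a rate $\alpha_1$. Resetting acts in both states.

Let $\hat u$ and $\hat T_r$ be the solutions of section 3 with $\kappa=\gamma_0$, and let $\bar u$ be the average of $\hat u$ over the target. Denote by $\sigma$ the probability of absorption before resetting, starting from the bound state. Then

$$u=\sigma\hat u,\qquad (r+\alpha_1+\gamma_1)\sigma=\gamma_1+\alpha_1\sigma\bar u.$$

Substitution into (2.2) gives

$$T_r=\hat T_r+\frac{1+r\hat T_r}{\gamma_1}+\frac{\alpha_1}{\gamma_0\gamma_1}S(r),\qquad S=\frac{\gamma_0(1-\bar u)}{r\hat u(\rho_0)}.\tag{6.1}$$

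For irreversible binding, $\alpha_1=0$, Result 1 and the sum rule show that $T_r$ is strictly geometrically convex in $r$, and hence unimodal.

To treat reversible binding, integrate (2.1) over the target. This gives $(r+\gamma_0)(1-\bar u)=r+d\,a\,\hat u(1)$. Using (3.1), we find

$$S=e^\Phi\left[1+\frac ar\,\frac{d\gamma_0+rb}{\gamma_0+r}\right].$$

Let $d\ge2$, and first set $\rho_0=1$, so that $\Phi=0$. As $\gamma_0\to\infty$ at fixed $r$, we have $S\to1+da/r$, which is less than $2$ for large $r$. We can therefore fix $r_1$ and $\gamma_0$ with $S(r_1)<2$.

As $r\to\infty$, both $a$ and $b$ equal $\alpha+(d-1)/2+O(1/\alpha)$. Hence

$$S=2+\frac{d-1}{\alpha}+O(\alpha^{-2}).$$

There are thus $r_3>r_2>r_1$ with $S(r_2)>S(r_3)>2>S(r_1)$. These inequalities persist for $\rho_0$ slightly greater than one. For large $\alpha_1$ the last term of (6.1) dominates at these three rates, and (2.5) follows.

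Thus **in every dimension $d\ge2$, reversible binding can produce two locally optimal rates for a single uniform sphere.**

## 7. Discussion

We have given sufficient conditions for a diffusive search with partial absorption to have a single optimal resetting rate. For a uniform sphere, uniqueness always holds and follows from convexity in logarithmic variables. For a general target, it follows from comparison estimates that involve only an enclosing ball. The examples of sections 5 and 6 show that uniqueness can fail near a composite target, or when release redistributes the particle within the target.

Several questions remain open. We do not expect the constants in (1.1) to be sharp, and in three dimensions there is a gap between $\sqrt3$ and $4$. Results 1, 3 and 4 suggest that every uniformly absorbing convex target has a unimodal MFPT for all $\kappa$ and all exterior reset points, but we have not proved this. It would also be interesting to extend the estimates of section 4 to finite return times and to the non-Markovian absorption mechanisms of [6].
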